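\documentclass{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^n}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Universal bounds]{Universal bounds up to the critical parameter for higher order mean field equations with Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[ (-\Delta)^{n/2}u=\rho\frac{e^u}{\int_\Om e^u\,dx}\ \mbox{ in }\Om,\qquad u\in H_0^{n/2}(\Om),\]
on an arbitrary bounded open set $\Om\subset\R^n$, $n\ge3$. We prove that all solutions with $0<\rho\le n!|\Sn|$, the critical value included, are bounded by a constant which depends only on $n$. Hence the critical functional attains its infimum on every $\Om$. We also prove a positive mass inequality for the Dirichlet Green's function of every $\Om$. For $n=4$ this answers a question of Robert and Wei.
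\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a priori bounds, and with existence at the critical parameter, for the mean field equation
\begin{equation}\label{eq}
(-\Delta)^{n/2}u=\rho\frac{e^u}{\int_\Om e^u\,dx}\ \mbox{ in }\Om,\qquad u\in H_0^{n/2}(\Om).
\end{equation}
Here $\rho>0$, $\Om\subset\R^n$ is a nonempty bounded open set, and $H_0^{n/2}(\Om)$ is the completion of $C_c^\infty(\Om)$ for the norm $\|u\|=\|(-\Delta)^{n/4}u\|_{L^2(\R^n)}$. If $n=4$ and $\Om$ is smooth, the operator is $\Delta^2$ with the boundary condition $u=\partial_\nu u=0$. The critical value of the parameter is
\[\rho^*:=n!\,|\Sn|,\]
which is $8\pi$ for $n=2$ and $64\pi^2$ for $n=4$. In the plane, the range $\rho\le\rho^*$ is well understood:

\medskip
(P1) ({\bf a universal bound below $\rho^*$}) if $\rho<8\pi$, then $0\le u\le-2\log(1-\frac{\rho}{8\pi})$, and the upper bound is reached on the disc (Bandle \cite{ba}, Suzuki \cite{su});

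\smallskip
(P2) ({\bf at $\rho^*$ the geometry decides}) for $\rho=8\pi$ there is a solution on some domains and none on others (Chang-Chen-Lin \cite{ccl}, Bartolucci-Lin \cite{bl}).

\medskip\noindent
For higher order equations with Navier boundary condition, the maximum principle is available. Blow-up was then described by Wei \cite{w} and Lin-Wei \cite{lw}, and minimizers at the critical value were obtained in \cite{lw}. For the Dirichlet condition on a fixed smooth domain, Robert-Wei \cite{rw} ($n=4$) and Martinazzi-Petrache \cite{mp} ($n$ even) proved that solutions with bounded $\rho$ can blow up only at interior points and only when $\rho$ tends to a multiple of $\rho^*$. This gives bounds for $\rho\le\rho^*-\ep$ which depend on $\ep$ and on $\Om$. It does not tell what happens as $\rho\uparrow\rho^*$.

\medskip\noindent
We show that for $n\ge3$ a universal bound holds up to and including $\rho^*$, so that (P2) has no counterpart.

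\begin{theorem}\label{main}
For every $n\ge3$ there is a constant $C_n$ with the following property. Let $\Om\subset\R^n$ be any bounded open set and let $u$ be any solution of \eqref{eq} with $0<\rho\le\rho^*$. Then
\[\|u\|_{L^\infty(\Om)}\le C_n.\]
The same conclusion holds under the weaker assumption $0<\rho\le\rho^*(1+e^{-\sup u})$.
\end{theorem}

Let $\gamma_n:=(n-1)!|\Sn|$. We normalize the Dirichlet Green's function and its regular part by
\[(-\Delta)^{n/2}G(\cdot,y)=\gamma_n\delta_y\ \mbox{ in }\Om,\qquad R(x,y):=G(x,y)+\log|x-y|^2.\]
The side from which a single bubble approaches $\rho^*$ is determined by the sign of $\Delta_xR$. The obstacle is that $G$ changes sign in general (see \cite{ggs}), and that the analogue of harmonic measure is only a distribution. We get around this with a different maximum principle. To this distribution we attach a holomorphic function on a half-plane, and we show that its imaginary part satisfies a nonlocal inequality on the boundary line which confines it to $(-\frac\pi2,\frac\pi2)$, whatever $\Om$ is (Lemma \ref{mp}).

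\medskip\noindent
Theorem \ref{main} applies to the minimization of
\[J_\rho(u)=\frac12\|u\|^2-\rho\log\int_\Om e^u\,dx,\qquad u\in H_0^{n/2}(\Om),\]
whose critical points solve \eqref{eq}. This functional is bounded from below exactly when $\rho\le\rho^*$ (Adams \cite{ad}, Beckner \cite{be}). For $n=4$, Robert and Wei \cite[Theorem 1.2]{rw} proved that $J_{\rho^*}$ has a minimizer provided that, in our normalization,
\begin{equation}\label{con}
R_1(y,y)+\Delta_xR(y,y)>0
\end{equation}
at a maximum point of $y\mapsto R(y,y)$. Here $R_1(\cdot,y)$ is the biharmonic function with the same Dirichlet data as $4|\cdot-y|^{-2}$. They obtained \eqref{con} under a comparison principle, for the ball and, by Grunau-Robert \cite{gr}, for small perturbations of the ball. They asked whether it holds on every domain. To our knowledge this question has remained open. The answer is yes.

\begin{theorem}\label{main2}
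Let $n\ge3$ and let $\Om\subset\R^n$ be any bounded open set. Then

(a) $J_{\rho^*}$ attains its infimum on $H_0^{n/2}(\Om)$.

(b) There is $\ep_n>0$, depending only on $n$, such that \eqref{eq} has a solution with $|u|\le C_n$ for every $0<\rho\le(1+\ep_n)\rho^*$.

(c) For every $y\in\Om$,
\begin{equation}\label{mass}
\Delta_xR(y,y)>\frac{n-2}{2}\,|\nabla_xR(y,y)|^2.
\end{equation}
In particular, \eqref{con} holds at every point of every smooth bounded domain of $\R^4$.
\end{theorem}

Both theorems are false for the disc in $\R^2$. Our proof gives no explicit value of $C_n$, and we do not know whether the solution is unique for $\rho\le\rho^*$.

\medskip\noindent
In geometric terms, \eqref{eq} says that $e^{2u/n}|dx|^2$ has constant $Q$-curvature, and $\rho^*$ corresponds to the first of the values excluded in the existence theorem of Djadli-Malchiodi \cite{dm}. The metric $e^{2G(\cdot,y)}|dx|^2$ is $Q$-flat and has an asymptotically Euclidean end at $y$. Inequality \eqref{mass} can be read as a positive mass theorem for this end.

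\medskip\noindent
Several of our tools come from earlier work. Testing a higher order equation against a weight times the solution is Maz'ya's method of weighted positivity \cite{ma}; see Mayboroda-Maz'ya \cite{mm} for the resulting bounds on Green's functions of arbitrary domains, and Eilertsen \cite{ei} for fractional orders. Our weights are anti-L\"owner functions in the sense of Audenaert \cite{au}. The pointwise bound in Lemma \ref{cons} is analogous to that of Richter-Sundberg \cite{rs} for extremal functions of the Dirichlet space. In the nonlinear part we combine Talenti's symmetrization \cite{ta} with the integral Pohozaev identity of Xu \cite{xu}, which Li-Wei \cite{liw} and Ghosh-Hyder \cite{gh} used to prove Bol type inequalities for radial metrics.

\medskip\noindent
Section 2 contains three linear lemmas. Sections 3 and 4 are devoted to the proofs of Theorems \ref{main} and \ref{main2}.

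\medskip\noindent{\bf Notation:} From now on $n\ge3$. The letters $C,c$ stand for positive constants which depend only on $n$, unless another dependence is displayed. We write $B_r=B_r(0)$ and identify a density with the measure it defines. On the real line, $\Lambda w(t):=\frac1\pi\,\mathrm{p.v.}\int\frac{w(t)-w(s)}{(t-s)^2}\,ds$ is the half-Laplacian.

\section{Some preliminaries}

We identify $\R^n\cup\{\infty\}$ with $\Sn$ by stereographic projection. The form $\|u\|^2$ extends to a M\"obius invariant form on $H^{n/2}(\Sn)$. It is the form of an elliptic pseudodifferential operator of order $n$ whose kernel consists of the constants (see \cite{be}). Accordingly we regard $A:=\gamma_n^{-1}(-\Delta)^{n/2}$ as a M\"obius invariant operator from functions to distributions on $\Sn$. If $\tau$ is a distribution on $\Sn$ which is smooth near $\infty$, then
\[U_\tau(x):=\la\tau,\log|x-\cdot|^2\ra\quad\mbox{satisfies}\quad AU_\tau=-\tau+\la\tau,1\ra\delta_\infty.\]

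Let $y\in\Om$ and let $\chi\in C_c^\infty(\Om)$ equal $1$ near $y$. The function $G_y=G(\cdot,y)$ is determined by $AG_y=\delta_y$ in $\Om$ and $G_y+\chi\log|\cdot-y|^2\in H_0^{n/2}(\Om)$. Set
\[\sigma_y:=\delta_y-AG_y.\]
This distribution belongs to $H^{-n/2}(\Sn)$, has mass one, annihilates $H_0^{n/2}(\Om)$ and is smooth outside $\overline\Om$. Thus $\la\sigma_y,\varphi\ra$ is the value at $y$ of the solution of the homogeneous Dirichlet problem with data $\varphi$. Moreover
\begin{equation}\label{R}
R(\cdot,y)=U_{\sigma_y},
\end{equation}
because the difference lies in the kernel of $A$ and vanishes at infinity.

We call a real, compactly supported $\sigma\in H^{-n/2}(\R^n)$ an {\it equilibrium distribution} if, for some constant $c_0\in\R$,
\begin{equation}\label{equi}
\la\sigma,1\ra=1\quad\mbox{and}\quad\la\sigma,\varphi\,(U_\sigma+c_0)\ra=0\ \mbox{ for all }\varphi\in C_c^\infty(\R^n).
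\end{equation}
If $T$ is a M\"obius map with $Ty=\infty$, then $\sigma=T_*\sigma_y$ is an equilibrium distribution. Indeed $G_y\circ T^{-1}=U_\sigma+c_0$ for some $c_0$, and $(\varphi\circ T)G_y\in H_0^{n/2}(\Om)$.

Given an equilibrium distribution $\sigma$, a point $a\in\R^n$ and $\ep\ge0$, we put
\begin{equation}\label{f}
z(\xi):=\ep+|\xi-a|^2,\qquad f(\zeta):=c_0+\la\sigma,\log(\zeta+z)\ra.
\end{equation}
The function $f$ is holomorphic for $\re\zeta>-\ep$ and real on the real axis. At infinity it has a convergent expansion
\begin{equation}\label{exp}
f(\zeta)=\log\zeta+c_0+V\zeta^{-1}+O(|\zeta|^{-2}),\qquad V:=\la\sigma,z\ra.
\end{equation}
The first lemma is our substitute for the maximum principle.

\begin{lemma}\label{mp}
Let $\ep>0$. For $t\in\R$ write $f(it)=p(t)+iq(t)$ and $w:=\frac{\pi^2}4-q^2$. Then
\begin{equation}\label{key}
2pq'+\Lambda w\ge0\quad\mbox{on }\R,
\end{equation}
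and $|\im f|<\frac\pi2$ on $\{\re\zeta\ge0\}$.
\end{lemma}

\begin{proof}
Fix $t\in\R$ and let $W(z):=z/(z^2+t^2)$. We first show that
\begin{equation}\label{pos}
\la\sigma,W(z)f(z)\ra\ge0.
\end{equation}
For $\xi\in\R^n$ let $Y:=(\xi-a,\sqrt\ep)\in\R^{n+1}$, so that $z=|Y|^2$. Primes refer to a second point $\xi'$. With $\kappa:=2Y\cdot Y'/(z+z')$ we have $|\xi-\xi'|^2=(z+z')(1-\kappa)$, and so
\[\big(W(z)+W(z')\big)\log\frac{z+z'}{|\xi-\xi'|^2}=\frac{zz'+t^2}{(z^2+t^2)(z'^2+t^2)}\;2Y\cdot Y'\,\sum_{j\ge1}\frac{\kappa^{j-1}}{j}.\]
The series converges in $L^1_{loc}$. The kernel $(z+z')^{-1}=\int_0^\infty e^{-sz}e^{-sz'}ds$ is positive semidefinite, so by Schur's product theorem every term on the right is positive semidefinite. We integrate against $\sigma_j(\xi)\sigma_j(\xi')$, where $\sigma_j$ is a mollification of $\sigma$. Since $\sigma_j\to\sigma$ in $H^{-n/2}$ and $U_{\sigma_j}\to U_\sigma$ in $H^{n/2}_{loc}$, we get $\la\sigma,W(z)(f(z)-c_0-U_\sigma)\ra\ge0$. By \eqref{equi} this is \eqref{pos}.

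Next we compute the left side of \eqref{pos}. The functions
\[F_1(\zeta):=\Big\la\sigma,\frac{f(z)}{z+\zeta}\Big\ra,\qquad F_2(\zeta):=\Big\la\sigma,\frac{f(\zeta)-f(z)}{z-\zeta}\Big\ra,\qquad F:=F_1-F_2-ff'\]
are holomorphic near $\{\re\zeta\ge0\}$ and tend to zero at infinity there. We have $F_1(\zeta)+F_2(-\zeta)=f(-\zeta)f'(\zeta)$ for imaginary $\zeta$. Hence, at $\zeta=it$,
\[F_1+\overline{F_2}=\bar ff',\qquad f'=q'-ip',\qquad\re F_1=\la\sigma,W(z)f(z)\ra.\]
It follows that $\im F=\im((\bar f-f)f')=-2qq'=w'$ and $\re F=2\re F_1-2pq'$. By \eqref{exp}, $w^{(j)}(t)=O(|t|^{-1-j})$. Let $\mathcal Pw$ be the Poisson extension of $w$ to the right half-plane, and let $\Phi$ be holomorphic with $\re\Phi=\mathcal Pw$. Then $\Phi'$ tends to zero at infinity and $-\Phi'(it)=\Lambda w+iw'$. So $F+\Phi'$ is real on the axis and vanishes at infinity, which forces $F=-\Phi'$. Therefore $2\re F_1=2pq'+\Lambda w$, and \eqref{key} follows from \eqref{pos}.

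Finally, $w(0)=\pi^2/4$ and $w\to0$ at infinity. If $w$ were not positive, it would have a global minimum $t_0$ with $w(t_0)\le0$. There $q\ne0$, hence $q'(t_0)=0$, while $\Lambda w(t_0)<0$. This contradicts \eqref{key}. Thus $|q|<\pi/2$, and we conclude because $\im f$ is bounded and harmonic.
\end{proof}

\begin{lemma}\label{cons}
Let $\ep\ge0$, and for $s>0$ let $m(s):=1-sf'(s)=\la\sigma,\frac z{z+s}\ra$. Then

(i) $0\le m\le2$;

(ii) $-C\le f(s)\le f(s')+C$ for $0<s\le s'$;

(iii) if $f(s_0)\le B$, then $m(s)\ge c(B)(s_0/s)^{3/2}$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
Adding $\ep$ to $z$ only translates the argument of $f$. By continuity we may therefore assume $\ep>0$. Lemma \ref{mp} and \eqref{exp} give $V\ge0$ for every $\ep>0$, so in fact $V\ge\ep$.

(i) We have $\la\sigma,\arctan(z/t)\ra=\frac\pi2-q(t)$ for $t>0$. The elementary identity $\frac z{z+s}=\frac4\pi\int_0^\infty\arctan(\frac zt)\frac{s^2t}{(s^2+t^2)^2}dt$ gives
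\begin{equation}\label{m}
m(s)=\frac4\pi\int_0^\infty\Big(\frac\pi2-q(t)\Big)\frac{s^2t}{(s^2+t^2)^2}\,dt,
\end{equation}
and (i) follows from $|q|<\pi/2$.

(ii) The function $\Psi:=(\re f)^2-\mathcal Pw$ is subharmonic in the right half-plane. Its inner normal derivative on the axis is $2pq'+\Lambda w\ge0$, so its even reflection is subharmonic in $\mathbb C$. Since $\im f$ is bounded by $\pi/2$, we have $|f'(\zeta)|\le C/\re\zeta$, whence $|f(2se^{i\alpha})-f(s)|\le C(1+|\log\cos\alpha|)$. We bound $\Psi$ by its Poisson integral on the circle of radius $2s$ and use $0\le\mathcal Pw\le\pi^2/4$. By Minkowski's inequality,
\begin{equation}\label{p}
|\re f(\zeta)|\le|f(s)|+C\qquad\mbox{for }|\zeta|\le s,\ \re\zeta\ge0.
\end{equation}
If $f(s)<0$, then $f$ has a zero in $(s,\infty)$, so $f(s)\ge-C$ by \eqref{p}. Another use of \eqref{p} gives (ii).

(iii) After a dilation, $s_0=1$. In this step the constants may depend on $B$. By (i), (ii) and \eqref{p}, $|p(t)|\le C+\log^+|t|$. The function $e^f$ has positive real part, so Herglotz's formula gives, for $s\le1$,
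\[c\le e^{f(s)}=e^{c_0}s+\frac1\pi\int_\R\frac{s\,e^{p}\cos q}{s^2+t^2}\,dt\le2se^{f(1)}+\frac Cs\int_{-1}^1w\,dt.\]
Here we used $\cos q\le w$, and $\frac s{s^2+t^2}\le\frac{2s}{1+t^2}$ for $|t|\ge1$. Taking $s$ small, we find $\int_{-1}^1w\,dt\ge c$.

Let $b(t):=(1+t^2)^{-3/4}$. Since $w>0$ and $w\sim\pi V/|t|$ at infinity, $w/b$ attains a positive minimum $\lambda$ at some $t_0$. Suppose that $\lambda\le1$. Then $|q(t_0)|\ge1$, and from $w'(t_0)=\lambda b'(t_0)$ we get $|pq'|(t_0)\le C\lambda(1+|t_0|)^{-2}$. Moreover $|\Lambda b(t)|\le C(1+|t|)^{-2}$, so
\[\Lambda w(t_0)=\lambda\Lambda b(t_0)-\frac1\pi\int_\R\frac{(w-\lambda b)(t)}{(t-t_0)^2}\,dt\le\frac{C\lambda-c}{(1+|t_0|)^2}.\]
Now \eqref{key} yields $\lambda\ge c$. Hence in all cases $\frac\pi2-q\ge w/\pi\ge cb$, and (iii) follows from \eqref{m}.
\end{proof}

We now return to the Green's function. For $(x,r)$ in the hyperbolic space $\R^n\times(0,\infty)$, set
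\[\omega_{x,r}:=\frac1{|\Sn|}\Big(\frac{2r}{r^2+|\cdot-x|^2}\Big)^n,\qquad\tilde g(x,r):=\int_{\R^n}g\,d\omega_{x,r}.\]
Then $U_{\omega_{x,r}}=\log(r^2+|\cdot-x|^2)$. A M\"obius map $T$ extends to a hyperbolic isometry, and $T_*\omega_X=\omega_{TX}$. We also set
\[m_y(x,r):=\Big\la\sigma_y,\frac{r^2}{r^2+|\cdot-x|^2}\Big\ra.\]

\begin{lemma}\label{green}
Let $\Om$ be a bounded open set and $y\in\Om$. Then

(i) $|\la\sigma_y,\varphi\circ T\ra|\le C\|\varphi\|_{C^{n+1}(\Sn)}$ for all smooth $\varphi$ and all M\"obius maps $T$. In particular $|m_y|+r|\nabla m_y|+r|\nabla\tilde G_y|\le C$, the gradients being taken in $(x,r)$;

(ii) $-C\le\tilde G_y(x,r')\le\tilde G_y(x,r)+C\log\big(2+\frac r{|x-y|}\big)$ for $0<r'\le r$;

(iii) $m_y(y,r)\ge0$ for all $r$. If $\tilde G_y(y,D)\le B$, then $m_y(y,r)\ge c(B)(r/D)^3$ for $r\le D$.
\end{lemma}

\begin{proof}
(i) After a rotation of $\Sn$, $Ty=\infty$, so $\sigma:=T_*\sigma_y$ is an equilibrium distribution. Let $P_r(x):=r^2/(r^2+|x|^2)$. By Lemma \ref{cons}(i), $|\sigma*P_r|\le1$ for all $r$. The Fourier transform $\hat P_1(\xi)=c\int_0^\infty e^{-t-|\xi|^2/4t}t^{-n/2}dt$ is smooth and positive away from the origin. So there is $\phi$ with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and $\sum_{j\in\mathbb Z}(\hat\phi\hat P_1)(2^j\xi)=1$. With $\phi_j:=2^{-jn}\phi(2^{-j}\cdot)$, every test function is $\psi=\sum2^{-jn}P_{2^j}*\phi_j*\psi$, and thus
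\[|\la\sigma,\psi\ra|\le\sum_{j}2^{-jn}\|\phi_j*\psi\|_{L^1}\le C\sum_j2^{-jn}\min(1,2^{j(n+1)})\|\psi\|_{W^{n+1,1}}\le C\|\psi\|_{W^{n+1,1}}.\]
The same holds for all dilates of $\sigma$. If $\|\varphi\|_{C^{n+1}(\Sn)}\le1$, then $|\nabla^l(\varphi-\varphi(\infty))|\le C(1+|x|)^{-1-l}$ for $l\le n+1$. Summing over dyadic annuli gives $|\la\sigma,\varphi\ra|\le C$. For the last assertion, take $T=(\cdot-x)/r$ and note that $\tilde G_y(x,r)=\la\sigma_y-\delta_y,\log(r^2+|\cdot-x|^2)\ra$.

(ii) Let $\iota(\xi):=(\xi-y)/|\xi-y|^2$, and define $f$ by \eqref{f} with $\sigma=\iota_*\sigma_y$ and $\ep=0$. Then $f(s)=\tilde G_y(\iota^{-1}(a,\sqrt s))$. As $a$ varies, the curves $s\mapsto\iota^{-1}(a,\sqrt s)$ are all the geodesics which end at $y$. By Lemma \ref{cons}(ii), $\tilde G_y\ge-C$, and $\tilde G_y$ is nondecreasing along these geodesics up to an additive constant. The points $(x,r)$ with $r\le|x-y|$ follow the geodesic from $x$ to $y$ at bounded hyperbolic distance. Since $\tilde G_y$ is Lipschitz for this distance by (i), we get (ii) for $r\le|x-y|$. For larger radii we integrate $r|\partial_r\tilde G_y|\le C$.

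(iii) For $a=0$ we have $\tilde G_y(y,r)=f(r^{-2})$ and $m_y(y,r)=m(r^{-2})$, so Lemma \ref{cons} applies.
\end{proof}

Let $0\le\mu\in L^2(\Om)$, and let $v=\int G_y\,d\mu(y)\in H_0^{n/2}(\Om)$ be the solution of $Av=\mu$ in $\Om$. It is continuous in $\Om$. Integrating (ii) and letting $r'\to0$, we get for $x\in\Om$ and $r>0$
\begin{equation}\label{sub}
-C\mu(\Om)\le v(x)\le\tilde v(x,r)+C\int_\Om\log\Big(2+\frac r{|x-y|}\Big)\,d\mu(y).
\end{equation}
In particular the Green operator is bounded from $L^2(\Om)$ to $L^\infty(\Om)$. Since $e^u\in L^p(\Om)$ for all $u\in H_0^{n/2}(\Om)$ and $p<\infty$, every solution of \eqref{eq} is bounded.

\section{Proof of Theorem \ref{main}}

Let $u$ solve \eqref{eq} with $\rho\le\rho^*(1+e^{-\sup u})$. Put
\[v:=u/n,\qquad L:=\sup v,\qquad\beta:=\rho/\rho^*.\]
Testing the equation with $u$ shows that $L\ge0$, so $\beta\le1+e^{-nL}\le2$. After a dilation of $\Om$, the equation becomes
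\[Av=\mu\ \mbox{ in }\Om,\qquad\mu:=e^{n(v-L)}\mathbf 1_\Om\le1,\qquad\mu(\R^n)=\beta.\]
By \eqref{sub}, $v\ge-C$. It remains to bound $L$. Suppose that there are sequences $\Om_k,u_k,\rho_k$ with $L_k\to+\infty$. We omit the index $k$, we always take $k$ large, and $o(1)$ refers to $k\to\infty$. A contradiction will be reached through six claims.

Let $\sigma:=\mu-Av=\int\sigma_y\,d\mu(y)$. This distribution annihilates $H_0^{n/2}(\Om)$, so
\begin{equation}\label{orth}
\la\sigma,\varphi v\ra=0\quad\mbox{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
We set
\[h:=U_\sigma,\qquad m(x,r):=\int m_y(x,r)\,d\mu(y),\qquad\Sigma:=\{x\in\Om:\ v(x)>L/10\}.\]
Then $v=h-U_\mu$, $h$ is smooth in $\Om$, and $v\in C^2(\Om)$. By integration, the bounds of Lemma \ref{green}(i) hold for $\sigma$, $m$ and $\tilde v$.

Let $\ell_0=\ell_0(n)$ be a large constant, to be fixed in Claim 1. We say that a number $D\in[1,e^{3L/5}]$ is {\it admissible} if
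\[\tilde v(x,r)\ge\ell_0\quad\mbox{for all }x\in\Sigma\mbox{ and }0<r\le D.\]
The first claim says that, where $v$ is large, $\sigma$ acts like a positive measure.

\medskip\noindent{\bf Claim 1:} If $D$ is admissible, then for all $x\in\Sigma$ and $r>0$,
\begin{equation}\label{lap}
\frac{\Delta h(x)}{2n-4}\ge\frac{m(x,r)}{r^2}-C\frac{r^2}{D^4}.
\end{equation}
In particular, taking $r=D$, $\Delta h\ge-CD^{-2}$ on $\Sigma$.

\begin{proof}
Let $z:=|\cdot-x|^2$. We have $\Delta h(x)=(2n-4)\la\sigma,1/z\ra$ and
\[\frac1z=\frac1{z+r^2}+\varphi+\Big(\frac z{D^2}\Big)^n\varphi,\qquad\varphi:=\frac{r^2}{z(z+r^2)(1+(z/D^2)^n)}.\]
On the annulus $|\cdot-x|\sim2^lD$, $l\in\mathbb Z$, the last term and its scaled derivatives are at most $Cr^2D^{-4}\min(2^{-4l},2^{(2n-4)l})$. By Lemma \ref{green}(i) it contributes $O(r^2D^{-4})$. So we have to prove that
\begin{equation}\label{goal}
\la\sigma,\varphi\ra\ge-Cr^2D^{-4}.
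\end{equation}

{\it Step 1: a covering.} The function $\delta(y):=\min\{|y-x|,\,1+d(y,\Sigma),\,D\}$ is $1$-Lipschitz. Take a Whitney covering of $\R^n\setminus\{x\}$ by balls $B^j=B_{r_j}(y_j)$ with $r_j=\delta(y_j)/10$, such that the balls $3B^j$ have bounded overlap. Take $\chi_j\in C_c^\infty(B^j)$ with $\sum\chi_j^2=1$ and $|\nabla^l\chi_j|\le C(l)r_j^{-l}$. Write $i\sim j$ if $3B^i$ meets $3B^j$. Put
\[\varphi_j:=\varphi(y_j),\qquad\psi_j:=\chi_j\sqrt{\varphi/\varphi_j},\qquad\ell^j:=\tilde v(y_j,r_j).\]
The $\psi_j$ satisfy the same type of bounds as the $\chi_j$, and $\varphi=\sum\varphi_j\psi_j^2$. If $i\sim j$, then $r_i/r_j$, $\varphi_i/\varphi_j$ and $|\ell^i-\ell^j|$ are at most $C$.

We have $\mu\le Cr_j^{-n}$ on $3B^j$. Indeed, if $3B^j$ meets $\Sigma$ then $r_j\le1$, and otherwise $\mu\le e^{-9nL/10}\le D^{-n}$ there.

Call $j$ {\it good} if $\delta(y_j)<D$, and {\it bad} otherwise. If $j$ is good, then $d(y_j,\Sigma)\le10r_j$, so $\ell^j\ge\ell_0-C$ by admissibility. If $j$ is bad, then $r_j=D/10$ and $|y_j-x|\ge D$. Hence
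\begin{equation}\label{bad}
\sum_{j\ \mathrm{bad}}\varphi_j\le Cr^2D^{-4}.
\end{equation}

{\it Step 2: two local estimates.} Rescale $B^j$ to the unit ball, pushing $\sigma$ and $\mu$ forward, and let $|\cdot|_t$ be the norm of $H^{-t}(\R^n)$ in these coordinates. Set
\[E_j:=|\psi_j\sigma|_{n/2}^2,\quad N_j:=|\psi_j\sigma|_n,\quad\hat E_j:=\sum_{i\sim j}E_i,\quad\hat N_j:=\sum_{i\sim j}N_i.\]
Fix $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $\tau:=\eta\sigma$. Using the partition of unity, and Lemma \ref{green}(i) for the last inequality, we have
\begin{equation}\label{tau}
|\tau|_{n/2}^2\le C\hat E_j,\qquad|\tau|_n\le C\hat N_j,\qquad|\tau|_{2n}\le C.
\end{equation}
On $B_{3/2}$ we can write $v=\ell^j+b+U_\tau$, where
\[b(\xi):=\big\la\sigma-\mu,\,(1-\eta)\log|\xi-\cdot|^2-\log(1+|\cdot|^2)\big\ra-U_{\eta\mu}(\xi).\]
The test function here is smooth on $\Sn$ and depends smoothly on $\xi$, and $\eta\mu$ is bounded by Step 1. So $\|b\|_{H^n(B_{3/2})}\le C$. Also $\|U_\tau\|_{H^{n/2}(B_{3/2})}\le C|\tau|_{n/2}$. By \eqref{orth}, for every smooth $g$,
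\begin{equation}\label{loc}
\ell^j\la\psi_j\sigma,g\ra=-\la\psi_j\sigma,gb\ra-\la\psi_j\sigma,gU_\tau\ra.
\end{equation}
Functions of $H^n(\R^n)$ are multipliers of $H^n$ and of $H^{n/2}$. Taking the supremum over $\|g\|_{H^n}\le1$, we obtain
\begin{equation}\label{one}
|\ell^j|N_j\le CN_j+C\hat E_j.
\end{equation}
Now take $g=\psi_j$. Locally, $\tau\mapsto-U_\tau$ is a pseudodifferential operator with principal symbol $\gamma_n|\xi|^{-n}$, and its commutator with $\psi_j$ has order $-n-1$. By G\aa rding's inequality and interpolation, for every $\ep>0$,
\[-\la\psi_j\tau,\psi_jU_\tau\ra\ge cE_j-C|\tau|_{n/2}|\tau|_{n/2+1}\ge cE_j-\ep\hat E_j-C(\ep)|\tau|_{2n}^2.\]
By \eqref{tau}, $|\tau|_{2n}^2\le C\hat N_j$. So \eqref{loc} gives
\begin{equation}\label{two}
\ell^j\la\sigma,\psi_j^2\ra\ge cE_j-\ep\hat E_j-C(\ep)\hat N_j.
\end{equation}

{\it Step 3: summation.} Let $e_j:=E_j/(1+|\ell^j|)$. Since $\sigma$ vanishes near $x$, the balls which meet its support have radii bounded above and below, so $\sup e_j<\infty$. We have $|\la\sigma,\psi_j^2\ra|\le C$ and $\hat N_j\le C\hat E_j^{1/2}$. Thus \eqref{two} with $\ep$ small gives $e_j\le C+\frac12\sup_ie_i$. Hence $e_j\le C$ for all $j$, and in particular
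\[\la\sigma,\psi_j^2\ra\ge e_j-C\qquad\mbox{for bad }j.\]
Let $e_j':=\sum_{i\sim j}\sum_{l\sim i}e_l$. If $j$ is good and $\ell_0$ is large, then \eqref{one}, applied to each $i\sim j$, gives $\hat N_j\le Ce_j'$. Dividing \eqref{two} by $\ell^j$, we get
\[\la\sigma,\psi_j^2\ra\ge ce_j-\big(C\ep+C(\ep)/\ell_0\big)e_j'\qquad\mbox{for good }j.\]
We multiply by $\varphi_j$ and sum, noting that $\sum\varphi_je_j'\le C\sum\varphi_je_j<\infty$. Choosing first $\ep$ small and then $\ell_0$ large, we find $\la\sigma,\varphi\ra\ge-C\sum_{j\ \mathrm{bad}}\varphi_j$. With \eqref{bad} this proves \eqref{goal}.
\end{proof}

\medskip\noindent
Next we symmetrize. Let $v^*$ and $\mu^*$ be the symmetric decreasing rearrangements of $v^+\in H_0^1(\Om)$ and of $\mu$, and define $r_0$ by $|B_{r_0}|=|\Sigma|$. Then $v^*$ is locally absolutely continuous in $r>0$, $v^*(0+)=L$, $v^*(r_0)=L/10$, and $\mu^*=e^{n(v^*-L)}$ on $B_{r_0}$. Set
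\[M(r):=\mu^*(B_r),\quad K(r):=r\partial_rU_{\mu^*},\quad\Gamma(r):=K(r)+r\partial_rv^*,\quad I(r):=\int_{B_r}\Gamma\,d\mu^*.\]
Let $e$ be a unit vector and let $\kappa(t)$ be the mean of $2x\cdot(x-e)/|x-e|^2$ over $|x|=t$. Exchanging the two points shows that $\kappa(t)+\kappa(1/t)=2$, and the divergence theorem gives $0\le\kappa(t)\le Ct^2$. We have
\[K(r)=\int\kappa\Big(\frac r{|y|}\Big)\,d\mu^*(y)=\frac{2n-4}n\,r^2\fint_{B_r}|\cdot|^{-2}*\mu^*,\]
and therefore
\begin{equation}\label{K}
c\,M(1)\frac{r^2}{(1+r)^2}\le K(r)\le\min(2\beta,Cr^2).
\end{equation}

\medskip\noindent{\bf Claim 2:} For $0<r<r_0$ we have the Pohozaev identity
\begin{equation}\label{poho}
M(1-M)+I=\frac rnM'+X,\qquad0\le X(r)\le C\iint_{|x|<r<|y|}\frac{|x|^2}{|y|^2}\,d\mu^*(x)\,d\mu^*(y).
\end{equation}

\begin{proof}
Let $X(r):=\iint_{|x|<r<|y|}\kappa(|x|/|y|)\,d\mu^*d\mu^*$. Since $\kappa(t)+\kappa(1/t)=2$, we have $\int_{B_r}K\,d\mu^*=M^2+X$. On the other hand, $\int_{B_r}x\cdot\nabla v^*\,d\mu^*=\frac1n\int_{B_r}x\cdot\nabla\mu^*\,dx=\frac rnM'-M$. We add the two identities.
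\end{proof}

\medskip\noindent
The third claim compares $\Gamma$ with $\Delta h$. Let
\[\Sigma_r:=\{v\ge v^*(r)\},\qquad Q(d):=\sup_{x\in\Sigma}\mu(B_d(x)).\]

\medskip\noindent{\bf Claim 3:} Let $D$ be admissible. For a.e. $r<r_0$, either $\Gamma(r)=K(r)$, or $|\Sigma_r|=|B_r|$ and, for all $d>r$,
\begin{equation}\label{tal}
\Gamma(r)\ge\frac{r^2}n\fint_{\Sigma_r}\min(\Delta h,1)\,dx+c\,\frac{r^2}{d^2}\big(M(d-r)-Q(2d)\big)^+.
\end{equation}
Moreover $\Gamma\ge-Cr^2D^{-2}$ on $(0,r_0)$, and
\begin{equation}\label{low}
v^*(r)\ge L-C-2\log^+r\ \mbox{ for }r\le\min(r_0,D),\qquad r_0\ge\min\big(D,\,ce^{9L/20}\big).
\end{equation}

\begin{proof}
The function $F:=\Delta U_\mu-\min(\Delta h,1)$ is bounded on $\Sigma$ by Claim 1, and $-\Delta v\le F$ there. For $L/10<t<t'$ let $\phi:=\min((v-t)^+,t'-t)$. This is the $H^1$ limit of the compactly supported functions $\min(\phi,\phi_i^+)$, where $\phi_i\in C_c^\infty(\Om)$ tends to $\phi$. So it can be used as a test function, and the P\'olya-Szeg\H o inequality gives
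\[\int_{\{t<v^*<t'\}}|\nabla v^*|^2\,dx\le\int|\nabla\phi|^2\,dx\le\int F\phi\,dx.\]
If $\partial_rv^*(r)=0$, then $\Gamma(r)=K(r)$. At almost every other $r$ we have $|\Sigma_r|=|B_r|$. We take $t'=v^*(r)$, $t=v^*(r+\ep)$, divide by $\ep$ and let $\ep\to0$. This yields $-r\partial_rv^*\le\frac{r^2}n\fint_{\Sigma_r}F$. Since $|x|^{-2}=\int_{|x|}^\infty2s^{-3}ds$, we obtain
\[\Gamma(r)\ge\frac{r^2}n\fint_{\Sigma_r}\min(\Delta h,1)+\frac{2n-4}n\,r^2\int_0^\infty\Big[\fint_{B_r}\mu^*(B_s(x))\,dx-\fint_{\Sigma_r}\mu(B_s(x))\,dx\Big]\frac{2\,ds}{s^3}.\]
The bracket is nonnegative by Riesz's rearrangement inequality \cite[Theorem 3.7]{ll}. For $d\le s\le2d$ it is also at least $M(d-r)-Q(2d)$. This proves \eqref{tal}.

By Claim 1, $\Gamma\ge-Cr^2D^{-2}$ in both alternatives. By \eqref{K}, $-r\partial_rv^*\le\min(2\beta,Cr^2)+Cr^2D^{-2}$. We integrate and use $(\beta-1)\log D\le C$ to get the first part of \eqref{low}. The second part follows since $v^*(r_0)=L/10$.
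\end{proof}

\medskip\noindent
We can now show that all the mass gathers at one place.

\medskip\noindent{\bf Claim 4:} After a translation, $0\in\Sigma$ and
\[\lim_{d\to\infty}\liminf_{k\to\infty}M(d)=\lim_{d\to\infty}\liminf_{k\to\infty}\mu(B_d)=1.\]
Moreover $r_0\to\infty$, and for each fixed $d$ we have $\mu^*\ge c(d)$ on $B_d$ for large $k$.

\begin{proof}
By \eqref{sub} and $\mu\le1$,
\begin{equation}\label{crude}
\tilde v(x,r)\ge L/10-C\log(2+r)\quad\mbox{for }x\in\Sigma.
\end{equation}
So $D=e^{\theta L}$ is admissible for some small $\theta=\theta(n)>0$. With \eqref{low} this gives the last assertion. In particular $M(1)\ge c$.

Fix $d>2$. We have $\Gamma\ge-o(1)$ on $B_d$ by Claim 3, and $1-M\ge-o(1)$. By Fubini's theorem, $\int_0^\infty X\,\frac{dr}r\le C$. Integrating \eqref{poho} against $dr/r$ over $[1,d]$, we therefore get
\[c\,(1-M(d))^++\int_{B_1}\Gamma^+\,d\mu^*\le\frac C{\log d}+o(1).\]
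As $d$ is arbitrary, this proves the assertion on $M$ and shows that $\int_{B_1}\Gamma^+dx\to0$. So there are radii $r=r_k\in[\frac12,1]$ to which Claim 3 applies and for which $\Gamma(r)\le o(1)$. Since $K(r)\ge c$ by \eqref{K}, the second alternative holds. Thus $Q(2d)\ge M(d-1)-o(1)$ for every fixed $d>2$.

In particular, there are a fixed $d_1$ and a point of $\Sigma$, which we take as the origin, with $\mu(B_{d_1})>2/3$. Every ball of mass larger than $2/3$ meets $B_{d_1}$, because $\beta\le1+o(1)$. Hence $\mu(B_{d_1+2d})\ge Q(d)$ for $d\ge d_1$, and the claim follows.
\end{proof}

\medskip\noindent
The next claim gives the sign of $\Delta h$ near the peak.

\medskip\noindent{\bf Claim 5:} There are admissible numbers $D=D_k\to\infty$ such that, for every fixed $d$ and all large $k$,
\[\Delta h\ge cD^{-2}\quad\mbox{on }\Sigma\cap B_d,\]
with $c$ independent of $d$.

\begin{proof}
There is $C_1=C_1(n)$ such that $|\tilde v(x,r)-\tilde v(0,r)|\le C_1$ for $|x|\le r$. Let $\ell_1:=\ell_0+C_1$, and let $D$ be the largest number not exceeding $e^{3L/5}$ such that $\tilde v(0,r)\ge\ell_1$ for all $r\le D$. By \eqref{crude}, $D\to\infty$.

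Let us check that $D$ is admissible. Take $x\in\Sigma$ and $r\le D$. If $r\ge|x|$, then $\tilde v(x,r)\ge\ell_0$ by the choice of $\ell_1$. If $r\le|x|$, then $r\le|x-y|+d$ for $y\in B_d$, so for every $d$
\[\int\log\Big(2+\frac r{|x-y|}\Big)\,d\mu(y)\le C(d)+CL\,\mu(\R^n\setminus B_d).\]
By Claim 4 the left side is $o(L)$, uniformly in $x$ and $r$. So \eqref{sub} gives $\tilde v(x,r)\ge L/10-o(L)\ge\ell_0$.

It remains to choose $r$ in \eqref{lap}. Let $x\in\Sigma\cap B_d$.

{\it Case 1: $D=e^{3L/5}$.} For $L\le r\le e^{11L/20}$ we have $0\le\tilde v(0,r)\le L$ and, by Claim 4,
\[\frac{d\,\tilde v(0,r)}{d\log r^2}=m(0,r)-\int\frac{r^2}{r^2+|y|^2}\,d\mu(y)=m(0,r)-1+o(1).\]
In the variable $\log r^2$ this interval has length $(\frac{11}{10}-o(1))L$. So it contains some $r$ with $m(0,r)\ge\frac1{11}-o(1)$. For this $r$ we have $m(x,r)=m(0,r)+o(1)$ and $r/D\to0$. Thus \eqref{lap} gives $\Delta h(x)\ge cr^{-2}\ge cD^{-2}$.

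{\it Case 2: $D<e^{3L/5}$.} Then $\int\tilde G_y(0,D)\,d\mu(y)=\tilde v(0,D)=\ell_1$. Recall that $\tilde G_y\ge-C$, and that $\tilde G_y(y,D)\le\tilde G_y(0,D)+C$ for $|y|\le D$. By Markov's inequality and Claim 4, there is $B=B(n)$ such that
\[\mu\big(\{y:\ \tilde G_y(y,D)\le B\}\big)\ge1/2.\]
Take $r=\ep D$ with $\ep\in(0,1)$ fixed. We have $|m_y(x,r)-m_y(y,r)|\le C\min(1,|x-y|/r)$. So Claim 4 and Lemma \ref{green}(iii) give
\[m(x,r)=\int m_y(y,r)\,d\mu(y)+o(1)\ge c\ep^3-o(1).\]
By \eqref{lap}, $D^2\Delta h(x)\ge c\ep-C\ep^2-o(1)$. We conclude by taking $\ep=\ep(n)$ small.
\end{proof}

\medskip\noindent
From now on $D$ is the number given by Claim 5.

\medskip\noindent{\bf Claim 6:} There is $c_1>0$ such that, for every fixed $d\ge2$ and all large $k$,
\begin{equation}\label{I}
D^2I(r)\ge c_1-Cd^{-2}-C\int_{d<|x|<r}|x|^2\,d\mu^*\qquad\mbox{for }1\le r\le r_0.
\end{equation}

\begin{proof}
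Let $1/d\le r\le d$. On $\Sigma_r$ we have $\mu\ge c(d)$, so $|\Sigma_r\setminus B_{d'}|\le C(d)\mu(\R^n\setminus B_{d'})$. By Claim 4, this is an arbitrarily small fraction of $|B_r|$ when $d'$ and then $k$ are large. By Claims 1 and 5, the mean of $\min(\Delta h,1)$ over $\Sigma_r$ is then at least $cD^{-2}$. Also $K(r)\ge r^2D^{-2}$ for large $k$, by \eqref{K}. So in both alternatives of Claim 3,
\[\Gamma(r)\ge cr^2D^{-2}\quad\mbox{for a.e. }r\in[1/d,d],\]
with $c$ independent of $d$. Elsewhere $\Gamma\ge-Cr^2D^{-2}$. We integrate and use $\mu^*\ge c$ on $B_1$.
\end{proof}

\medskip\noindent{\bf End of the proof.} Let $T:=\beta-M\ge0$. Identity \eqref{poho} reads
\[-\frac rnT'=MT-X+I-(\beta-1)M,\qquad X(r)\le C\big(r^{-1}+T(\sqrt r)\big)T(r).\]
By Claim 4 and $n\ge3$, there is a fixed $d_0\ge2$ such that $n(MT-X)\ge2.9\,T$ for $r\ge d_0$ and large $k$. Also $\beta-1\le e^{-3L}=o(D^{-2})$.

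Fix a large $d\ge d_0$ in Claim 6. Then $D^2I(d_0)>c_1/2$. Let $r_1\le r_0$ be maximal such that $D^2I\ge c_1/2$ on $[d_0,r_1]$. On this interval
\begin{equation}\label{ode}
-rT'\ge2.9\,T+c_1D^{-2},\qquad\mbox{and hence}\qquad T(r)\le2(d_0/r)^{2.9}.
\end{equation}
It follows that $\int_{d<|x|<r_1}|x|^2d\mu^*\le Cd_0^{2.9}d^{-0.9}$. If $d$ was chosen large enough, \eqref{I} gives $D^2I(r_1)\ge3c_1/4$, and therefore $r_1=r_0$. Integrating the first inequality of \eqref{ode} over $[r_0/2,r_0]$, we get
\[c_1D^{-2}\log2\le T(r_0/2)\le C(d_0)\,r_0^{-2.9}.\]
By \eqref{low}, this means that
\[\min\big(D^{2.9},\,e^{1.305L}\big)\le C(d_0)D^2.\]
This is impossible, since $D\to\infty$ and $D^2\le e^{1.2L}$. Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{main2}}

(a) Beckner's inequality \cite{be} states that
\[\log\fint_{\Sn}e^u\le\fint_{\Sn}u+\frac{\|u\|^2}{2\rho^*}\qquad\mbox{for }u\in H^{n/2}(\Sn).\]
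Since $\Om$ is bounded, it gives $J_\rho(u)\ge\frac12(1-\rho/\rho^*)\|u\|^2-C(\Om)(1+\|u\|)$ on $H_0^{n/2}(\Om)$ for $\rho\le\rho^*$. It also shows that $u\mapsto\int_\Om e^u\,dx$ is weakly sequentially continuous. So $J_\rho$ has a minimizer $u_\rho$ for every $\rho<\rho^*$. By Theorem \ref{main}, $|u_\rho|\le C_n$, and testing \eqref{eq} with $u_\rho$ gives $\|u_\rho\|^2\le\rho^*C_n$. Let $u$ be a weak limit along a sequence $\rho\uparrow\rho^*$. For every $\phi\in H_0^{n/2}(\Om)$,
\[J_{\rho^*}(u)\le\liminf J_\rho(u_\rho)\le\lim J_\rho(\phi)=J_{\rho^*}(\phi).\]
Thus $u$ is a minimizer of $J_{\rho^*}$.

\medskip\noindent
(b) Let $\ep_n:=e^{-C_n-1}$, and let $\bar u$ be the truncation of $u$ at the levels $\pm(C_n+1)$. For $0\le\rho\le(1+\ep_n)\rho^*$ and $u\in L^2(\Om)$, define $\mathcal K(\rho,u)\in H_0^{n/2}(\Om)$ by
\[(-\Delta)^{n/2}\mathcal K(\rho,u)=\rho\frac{e^{\bar u}}{\int_\Om e^{\bar u}\,dx}\quad\mbox{in }\Om.\]
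The map $\mathcal K$ has relatively compact range in $L^2(\Om)$, it is continuous into $L^\infty(\Om)$ by \eqref{sub}, and $\mathcal K(0,\cdot)=0$. By the Leray-Schauder continuation theorem \cite{ls}, there is a connected set of pairs $(\rho,u)$ with $u=\mathcal K(\rho,u)$ which contains $(0,0)$ and reaches $\rho=(1+\ep_n)\rho^*$. The function $\|u\|_{L^\infty}$ is continuous on this set. If $\rho>0$ and $\|u\|_{L^\infty}\le C_n+1$, then $u$ solves \eqref{eq} and $\rho\le\rho^*(1+e^{-\sup u})$, so $\|u\|_{L^\infty}\le C_n$ by Theorem \ref{main}. By connectedness this bound holds on the whole set, which proves (b).

\medskip\noindent
(c) Let $\iota(\xi)=(\xi-y)/|\xi-y|^2$. Differentiating \eqref{R}, we find
\[\nabla_xR(y,y)=-2\la\sigma_y,\iota\ra,\qquad\Delta_xR(y,y)=(2n-4)\la\sigma_y,|\iota|^2\ra.\]
We apply Lemma \ref{cons} to $\sigma=\iota_*\sigma_y$, with $a=\la\sigma_y,\iota\ra$ and $\ep=0$. By \eqref{exp}, $m(s)=V/s+O(s^{-2})$ as $s\to\infty$, while $s^{3/2}m(s)$ is bounded below by a positive number. Hence
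\[0<V=\la\sigma_y,|\iota-a|^2\ra=\frac{\Delta_xR(y,y)}{2n-4}-\frac14|\nabla_xR(y,y)|^2,\]
which is \eqref{mass}. Finally, if $n=4$ and $\Om$ is smooth, then
\[R_1(y,y)=\la\sigma_y,4|\cdot-y|^{-2}\ra=\Delta_xR(y,y).\]
So the left side of \eqref{con} equals $2\Delta_xR(y,y)>0$. This completes the proof of Theorem \ref{main2}.\qed

\end{document}
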